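\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\FDP}{\mathrm{FDP}}

\title{On the false discovery rate of two-sided normal tests\\ when true and false nulls are independent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Benjamini--Hochberg test was recently shown to exceed its nominal false discovery rate (FDR) for correlated two-sided normal tests. The counterexample rests on a factor shared by the true and the false null hypotheses. We ask whether the test is valid when these two groups are independent of each other, and we show that it is not. At every level $\alpha\in(0,1)$ there is a normal model with unit variances and no correlation between the groups in which $\FDR\ge\alpha+c\alpha(1-\alpha)$, where $c>0$ is an absolute constant. If the distribution of the false null $p$-values is unrestricted, the FDR can exceed $0.072$ at level $0.05$, and it can reach the order $\alpha\log\log(1/\alpha)$ for small $\alpha$. Hence no constant correction of the level restores control. In the opposite direction, suppose that the false null $p$-values are mutually independent with concave distribution functions. Then we prove $\FDR\le e\alpha m_0/m$ for every correlation matrix of the true nulls, where $m_0/m$ is their proportion.
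\end{abstract}

\noindent\textbf{MSC:} Primary 62J15; secondary 60E15.\\
\textbf{Keywords:} false discovery rate, Benjamini--Hochberg test, two-sided normal tests, dependence, Simes inequality.

\section{Introduction}\label{sec:intro}

The linear step-up test of Benjamini and Hochberg \cite{BH}, BH test for short, is the standard method for testing $m$ hypotheses at once. Its purpose is to keep the false discovery rate (FDR), the expected share of true nulls among the rejected hypotheses, below a level $\alpha$. The classical formula $\FDR=\alpha m_0/m$, where $m_0$ counts the true nulls, uses two kinds of independence. The true null $p$-values are independent of each other, and they are independent of the false null $p$-values. The distribution of the latter is arbitrary. Benjamini and Yekutieli \cite{BY} extended FDR control to positive regression dependence, which covers one-sided normal tests with nonnegative correlations. Two-sided normal tests are not covered in general. Nevertheless, the work of Reiner-Benaim \cite{RB} led to the conjecture that the BH test is valid for them under every correlation matrix, see Benjamini \cite{Ben}. Dobriban \cite{Dob} disproved this conjecture, and Lei \cite{Lei} showed that the FDR can be of order $\alpha\sqrt{\log(1/\alpha)}$ in factor models.

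In Dobriban's example a single factor drives both the true and the false nulls. For one-factor models this link is indispensable: the BH test becomes valid once the two groups are made independent, see Remark~\ref{rem:known}. This leaves the question whether the conjecture holds whenever the two groups are independent, with arbitrary correlation inside them. In the special case $m_0=m$ the assertion is the Simes inequality \cite{Sim} for two-sided normal tests. That case is open; see Zhang \cite{Zha} for partial results and Wei \cite{Wei} for the upper bound $e\alpha$. For general $m_0$, Wei's bound and the FDR-linking theorem of Su \cite{Su} give $\FDR=O(\alpha\log(1/\alpha))$. For independent groups with an arbitrary null correlation matrix we know of neither a counterexample nor a better general bound.

In this paper we answer the question in the negative at every level. We also show that the size of the failure depends on the alternatives. For unrestricted alternatives the ratio $\FDR/\alpha$ is unbounded. For mutually independent alternatives of the usual shape the logarithm can be removed from the upper bound, and $\FDR\le e\alpha m_0/m$.

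\medskip
\noindent\textbf{Outline of the results.} Section~\ref{sec:prelim} contains the model and the pair of statistics on which all our counterexamples are built. Section~\ref{sec:normal} disproves FDR control in the normal model with unit variances. Section~\ref{sec:size} gives the lower bounds for unrestricted alternatives, and Section~\ref{sec:upper} gives the upper bound. Section~\ref{sec:disc} summarizes the results and states what remains open. The proofs follow in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The model and the BH test}

Let $\bar\Phi$ be the standard normal survival function. Put $q(x)=2\bar\Phi(x)$ for $x\ge0$, and let $z(t)$, $0<t\le1$, be the inverse of $q$. The two-sided $p$-value of a statistic $Z$ is $q(|Z|)$. We consider $p$-values $p_1,\dots,p_m$. The true nulls form a set $I_0$ of size $m_0$, and $I_1$ is its complement. The following is assumed throughout.
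\begin{itemize}
\item[\textbf{(G1)}] For $i\in I_0$ we have $p_i=q(|Z_i|)$, where $(Z_i)_{i\in I_0}$ is centered normal with unit variances and an arbitrary correlation matrix.
\item[\textbf{(G2)}] The vectors $(Z_i)_{i\in I_0}$ and $(p_i)_{i\in I_1}$ are independent.
\end{itemize}
For the false nulls we distinguish three further assumptions.
\begin{itemize}
\item[\textbf{(A1)}] For $i\in I_1$ we have $p_i=q(|Z_i|)$, where $(Z_i)_{i\in I_1}$ is normal with nonzero means and unit variances, and is independent of $(Z_i)_{i\in I_0}$.
\item[\textbf{(A2)}] The $p_i$, $i\in I_1$, are mutually independent.
\item[\textbf{(A3)}] For each $i\in I_1$ the function $t\mapsto P(p_i\le t)/t$ is nonincreasing on $(0,1]$.
\end{itemize}
Under (A1) we are in the usual model $Z\sim N(\mu,\Sigma)$ with a block diagonal correlation matrix. Every concave distribution function satisfies (A3). In particular (A1) implies (A3), because $p_i$ then has the decreasing density $t\mapsto e^{-\mu_i^2/2}\cosh(\mu_i z(t))$.

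It is convenient to allow weights $\omega_i>0$ with sum $1$. Let $F(t)=\sum_i\omega_i\one\{p_i\le t\}$ be the weighted empirical distribution function (e.d.f.), and let $F_0$ be the same sum over $I_0$ only. For a level $\alpha\in(0,1)$ we reject all hypotheses with $p_i\le\tau$, where
\begin{equation}\label{eq:tau}
\tau=\max\{t\ge0:F(t)\ge t/\alpha\}.
\end{equation}
Then $\tau\le\alpha$ and $F(\tau)=\tau/\alpha$. With $0/0=0$, the false discovery proportion and the FDR are
\begin{equation}\label{eq:fdp}
\FDP=\frac{\alpha F_0(\tau)}{\tau},\qquad \FDR=\E(\FDP).
\end{equation}
The BH test is the case $\omega_i=1/m$, and all our theorems refer to it. Weights only serve to describe repeated statistics.

\begin{lemma}\label{lem:weights}
Consider a weighted model whose false null $p$-values either satisfy (A1) or are constants different from all numbers $\alpha\sum_{i\in S}\omega_i$, $S\subseteq\{1,\dots,m\}$. Its FDR is a limit of FDRs of the BH test in unweighted models of the same type, in which the normal statistics have a positive definite correlation matrix.
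\end{lemma}

\subsection{Positive and negative dependence}

\begin{remark}\label{rem:known}
Suppose that the true null statistics follow a nonsingular one-factor model. Then $(|Z_i|)_{i\in I_0}$ is multivariate totally positive of order two, by the criterion of Karlin and Rinott \cite{KR}. Together with (G2) this gives the positive regression dependence of \cite{BY}, and so $\FDR\le\alpha m_0/m$.
\end{remark}

A counterexample therefore needs negative dependence among the absolute values of centered normal variables. That such dependence occurs goes back to \v{S}id\'ak \cite{Sid}. We use the following instance.

\begin{example}\label{ex:pair}
Let $W$ and $X$ be independent standard normal variables and let $0<\varepsilon<1$. We call the two statistics
\[
\sqrt{1-\varepsilon^2}\,X+\varepsilon W\qquad\text{and}\qquad\sqrt{1-\varepsilon^2}\,X-\varepsilon W
\]
an \emph{$\varepsilon$-pair}, and we write $\underline p\le\overline p$ for its ordered $p$-values. The smaller of the two absolute values is $\bigl|\sqrt{1-\varepsilon^2}|X|-\varepsilon|W|\bigr|$. Thus, as long as $\varepsilon|W|<z(t)$, a larger $|W|$ makes it \emph{less} likely that both $p$-values are at most $t$.
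\end{example}

All pairs below are true nulls. They share the same $W$ and have independent variables $X$.

\section{Failure of FDR control in the normal model}\label{sec:normal}

\begin{theorem}\label{thm:normal}
There is an absolute constant $c>0$ with the following property. For every $\alpha\in(0,1)$ there is a model satisfying (G1), (G2) and (A1), with a positive definite correlation matrix, in which the BH test at level $\alpha$ has
\[
\FDR\ge\alpha+c\,\alpha(1-\alpha).
\]
\end{theorem}

In the construction almost all hypotheses are true nulls which depend very weakly on $W$. The weighted e.d.f. of their $p$-values is practically linear, except in the extreme tail, where its slope is multiplied by
\[
\Lambda_b(W)=e^{-b^2/2}\cosh(bW)
\]
for a parameter $b>0$. Note that $\E\Lambda_b(W)=1$. The few remaining hypotheses decide whether the step-up test stops before it reaches this tail. The next lemma gives the resulting FDR.

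\begin{lemma}\label{lem:bulk}
Consider a weighted family of a.s. positive $p$-values with total weight $1-\pi\in(0,1)$ and weighted e.d.f. $F'$. Suppose that (G1) and (G2) hold when the standard normal variable $W$ is counted among the true null statistics. Put
\[
T=\sup_{t>0}\frac{F'(t)}t,\qquad \beta=\frac1\alpha-\pi .
\]
Add $M$ true nulls of weight $\pi/M$ each, with statistics $\rho W+\sqrt{1-\rho^2}\,\xi_j$. Here $\rho=b/z(1/M)$, and the $\xi_j$ are i.i.d. standard normal and independent of everything else. Then
\[
\liminf_{M\to\infty}\FDR\ge\alpha\pi\,\E\Bigl(\one\{T>\beta\}+\min\{\Lambda_b(W),1/\alpha\}\,\one\{T<\beta\}\Bigr).
\]
\end{lemma}

We gain if the early stop $T>\beta$ is more likely for small $|W|$. By Example~\ref{ex:pair} this is the case if the stop is caused by both members of a pair. Since the pairs should have negligible weight, the false nulls must bring the e.d.f. very close to the line $t/\alpha$ without crossing it anywhere. This is possible with unit variances.

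\begin{lemma}\label{lem:plateau}
Let $A>0$. There are weighted families of false nulls satisfying (A1), indexed by $n$ and with total weight tending to $0$, whose weighted e.d.f.s $F_{1,n}$ satisfy
\[
\sup_{t>0}\frac{F_{1,n}(t)}t\to A\qquad\text{and}\qquad\frac{F_{1,n}(u/n)}{u/n}\to A\quad\text{for every }u>0
\]
in probability as $n\to\infty$.
\end{lemma}

\section{The inflation for unrestricted alternatives}\label{sec:size}

The classical theory puts no condition on the distribution of the false null $p$-values. In this generality the failure is much larger, and constant $p$-values suffice to show it. Let $\FDR^*(\alpha)$ be the supremum of the FDR of the BH test over all $m$ and all models with (G1), a positive definite correlation matrix and constant false null $p$-values. These models satisfy (G2) and (A2).

\begin{theorem}\label{thm:size}
\begin{itemize}
\item[(a)] For all $\alpha\in(0,1)$ and $b>0$,
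\[
\FDR^*(\alpha)\ge\alpha\,\E\min\bigl\{\max(\Lambda_b(W),1),\,1/\alpha\bigr\}.
\]
\item[(b)] There are absolute constants $c,\alpha_0>0$ such that
\[
\FDR^*(\alpha)\ge c\,\alpha\log\log(1/\alpha)\qquad\text{for all }\alpha\le\alpha_0 .
\]
\end{itemize}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(a)] If $w>0$ and $y=\Lambda_b(w)$, then $\E(\Lambda_b(W)-y)_+=\bar\Phi(w-b)+\bar\Phi(w+b)-2y\bar\Phi(w)$. For $b=2$ this is $0.565\ldots$ at $y=1$ and $0.110\ldots$ at $y=20$. Hence $\FDR^*(0.05)\ge0.05\cdot1.45>0.072$.
\item[(b)] By Theorem~\ref{thm:size}(b) there is no constant $C$ such that the BH test at level $\alpha/C$ always has $\FDR\le\alpha$ under (G1) and (G2).
\item[(c)] The BH test only depends on the intervals $((k-1)\alpha/m,k\alpha/m]$ in which the $p$-values lie. So the constants may be replaced by the $p$-values of independent normal statistics with sufficiently small variances.
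\end{itemize}
\end{remark}

The proof offers the test many chances to stop. The false nulls form a staircase just below the line $t/\alpha$, a familiar device in worst-case constructions; compare Guo and Rao \cite{GR} and Barber and Samworth \cite{BS}. Each step has its own group of pairs.

Let $\beta>0$, let $t_1>\dots>t_{N+1}>0$ satisfy $t_{r+1}\le t_r/4$, and let $0\le\omega_0\le\beta t_{N+1}/4$. For $r=1,\dots,N$, group $r$ consists of $n_r$ pairs, and each of its $2n_r$ statistics has weight $v_r>0$. Choose these weights successively so small that
\begin{equation}\label{eq:v}
\sum_{k>r}2n_kv_k\le\frac{v_r}4\quad\text{for all }r,\qquad a:=\sum_{r=1}^N2n_rv_r\le\frac{\beta t_{N+1}}4 .
\end{equation}
Put $G_r=\beta t_r-\omega_0-\frac32v_r$ for $r\le N$ and $G_{N+1}=0$. Then $G_r\ge\beta t_r/2>G_{r+1}$. For each $r\le N$ add a false null of weight $G_r-G_{r+1}$ with a constant $p$-value $u_r\in(t_r-v_r/(4\beta),t_r]$. Let $F'$ be the weighted e.d.f. of the groups and these false nulls.

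We say that group $r$ \emph{fires} if one of its pairs has $\overline p\le t_r$. It is \emph{quiet} if at most one of its $p$-values is at most $2t_r$ and none is at most $2t_{r+1}$.

\begin{lemma}\label{lem:stair}
\begin{itemize}
\item[(a)] If group $s$ fires, then $F'(t_s)+\omega_0>\beta t_s$.
\item[(b)] Let $1\le s\le N+1$. If all groups $r<s$ are quiet, then $F'(t)+\omega_0<\beta t$ for all $t\ge2t_s$.
\end{itemize}
\end{lemma}

\section{An upper bound for independent alternatives}\label{sec:upper}

Positive constants smaller than $1$ violate (A3). Adding this assumption to (A2) makes the inflation bounded.

\begin{theorem}\label{thm:upper}
Under (G1), (G2), (A2) and (A3) the BH test satisfies
\[
\FDR\le e\,\frac{m_0}m\,\alpha
\]
for all $m$, all $\alpha\in(0,1)$ and every correlation matrix of the true nulls.
\end{theorem}

The theorem covers independent $N(\mu_i,1)$ alternatives with arbitrary means, as well as false null $p$-values equal to $0$. For $m_0=m$ it reduces to Corollary 3.2 of Wei \cite{Wei}, from whom we take the logarithmic smoothing of the null counts. The second step of our proof is a version of Wei's maximal inequality for a random threshold. The first step shows that smoothing can only increase the FDR. It relies on replacing one $p$-value by $0$. Ferreira and Zwinderman \cite{FZ} and Ditzhaus and Janssen \cite{DJ} used this substitution for true nulls to compute moments of the FDP, whereas we apply it to the false nulls.

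\section{Discussion and summary}\label{sec:disc}

Independence between true and false nulls does not make the BH test valid for two-sided normal tests. Under (G1) and (G2) we found the following.
\begin{itemize}
\item For correlated normal alternatives with unit variances the test fails at every level.
\item For mutually independent alternatives of arbitrary shape it fails by an unbounded factor.
\item For mutually independent alternatives satisfying (A3), the test at level $\alpha/e$ controls the FDR at level $\alpha$.
\end{itemize}
These are worst-case statements. Our examples need very many hypotheses, and the constant obtained in Theorem~\ref{thm:normal} is small.

Three questions are not settled here. The order of $\FDR^*(\alpha)/\alpha$ is only located between $\log\log(1/\alpha)$ and $\log(1/\alpha)$. We do not know whether the inflation is bounded under (A1) alone. Finally, we do not know whether $e$ can be replaced by $1$ in Theorem~\ref{thm:upper}. This would include the two-sided Simes inequality, which our examples do not refute because they need false nulls.

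\section{Proofs}\label{sec:proofs}

\subsection{Standard facts}

The normal hazard rate $-\bar\Phi'/\bar\Phi$ is increasing, and at $x\ge0$ it lies in $[x,x+1]$. Hence
\begin{align}
2\bar\Phi(x-d)&\le q(x)e^{d(x+1)},\qquad q(x+d)\le q(x)e^{-dx}&&(x,d\ge0),\label{eq:tail1}\\
q(x+d)&=q(x)\exp(-dx+O(|d|))&&(x\ge1,\ |d|\le1).\label{eq:tail2}
\end{align}
Consider an $\varepsilon$-pair given $W=w$, and let $x=z(t)>\varepsilon|w|$. The events $\underline p\le t$ and $\overline p\le t$ say that $\sqrt{1-\varepsilon^2}|X|$ is at least $x-\varepsilon|w|$ and $x+\varepsilon|w|$, respectively. If $x\to\infty$, $\varepsilon x$ stays bounded and $\varepsilon w\to0$, then \eqref{eq:tail2} gives
\begin{equation}\label{eq:pair}
\begin{aligned}
P(\underline p\le t\mid W=w)&=t\exp\bigl(\varepsilon x|w|-\varepsilon^2x^2/2+o(1)\bigr),\\
P(\overline p\le t\mid W=w)&=t\exp\bigl(-\varepsilon x|w|-\varepsilon^2x^2/2+o(1)\bigr).
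\end{aligned}
\end{equation}
By symmetry, the corresponding probability for one given member of the pair is the mean of these two. Moreover, \eqref{eq:tail1} yields for all $t\in(0,1]$ and all $w$
\begin{equation}\label{eq:pairbound}
P(\underline p\le t\mid W=w)\le t\exp\bigl(\varepsilon|w|(z(t)+1)\bigr).
\end{equation}

Let $\Gamma$ be the e.d.f. of $n$ i.i.d. uniform variables. For $\gamma\in(0,1)$, $0<K\le n$ and $\delta>0$,
\begin{equation}\label{eq:edf}
P\Bigl(\sup_{s>0}\frac{\Gamma(s)}s\ge\frac1\gamma\Bigr)=\gamma,\qquad
P\Bigl(\sup_{K/n\le s\le1}\Bigl|\frac{\Gamma(s)}s-1\Bigr|>\delta\Bigr)\le\frac1{K\delta^2}.
\end{equation}
The equality is due to Daniels \cite{Dan}, see also Simes \cite{Sim}. The inequality is Doob's inequality for the reverse martingale $\Gamma(s)/s$.

\subsection{Proof of Lemma~\ref{lem:weights}}

The rejected set is the largest $S$ such that $p_j\le\alpha\sum_{i\in S}\omega_i$ for all $j\in S$. Almost surely none of these finitely many comparisons is a tie. Thus the FDP is a.s. continuous in the weights at the given weight vector. By bounded convergence we may take rational weights, that is, an unweighted model with exact copies.

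Now keep this model fixed and replace each normal statistic $Z_i$ with mean $\mu_i$ by $\mu_i+\sqrt{1-\eta^2}(Z_i-\mu_i)+\eta\xi_i$, with new i.i.d. standard normal $\xi_i$. This preserves all assumptions and makes the correlation matrix positive definite. Almost surely no $q(|Z_i|)$ equals a critical value $k\alpha/m$. Hence the FDP converges a.s. as $\eta\to0$. \qed

\subsection{Proof of Lemma~\ref{lem:bulk}}

Let $p_*>0$ be the smallest $p$-value of the given family. The supremum $T$ is attained at one of its $p$-values. Let $F_M$ be the weighted e.d.f. of the added $p$-values. Since $\rho\to0$, the Glivenko--Cantelli theorem for the $\xi_j$ shows that a.s. $F_M(t)/t\to\pi$ uniformly on $[p_*,1]$.

If $T>\beta$, then $\tau\ge p_*$ for large $M$, and \eqref{eq:fdp} gives $\liminf\FDP\ge\alpha\pi$. If $T<\beta$, then $\tau<p_*$ for large $M$, so only added hypotheses can be rejected. In this case $\FDP=1$ on the event
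\[
E_M=\{F_M(t)\ge t/\alpha\text{ for some }t>0\}.
\]
Given $W$, this event is independent of $T$. By Fatou's lemma it suffices to show
\begin{equation}\label{eq:EM}
\liminf_{M\to\infty}P(E_M\mid W=w)\ge\min\{\alpha\pi\Lambda_b(w),1\},
\end{equation}
because the right-hand side is at least $\alpha\pi\min\{\Lambda_b(w),1/\alpha\}$.

Given $W=w$, the added $p$-values are i.i.d. with a continuous, strictly increasing distribution function $D_M$. By \eqref{eq:pair} with $\varepsilon=\rho$ we have $MD_M(u/M)\to u\Lambda_b(w)$ for each $u>0$. Fix $0<\gamma<\min\{\alpha\pi\Lambda_b(w),1\}$ and an integer $K$. For large $M$ we have $D_M(k\alpha\pi/M)\ge k\gamma/M$ for all $k\le K$. Let $U_{(1)}\le\dots\le U_{(M)}$ be the uniform order statistics obtained by applying $D_M$ to the added $p$-values. Then $E_M$ occurs if $U_{(k)}\le k\gamma/M$ for some $k\le K$. By \eqref{eq:edf} and Chernoff's bound, this has probability at least
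\[
\gamma-\sum_{k>K}\bigl(\gamma e^{1-\gamma}\bigr)^k .
\]
Since $\gamma e^{1-\gamma}<1$, letting $K\to\infty$ and then increasing $\gamma$ proves \eqref{eq:EM}. \qed

\subsection{Proof of Lemma~\ref{lem:plateau}}

Put $\zeta=z(1/n)$, $J=\lceil\log\zeta\rceil$, $K=e^{J/3}$ and $n'=\lceil ne^J\rceil$. Let $V_1,\dots,V_{n'}$ be i.i.d. standard normal. For $1\le j\le J$ and $1\le l\le n'$ take the statistic $\mu_j+V_l$ with weight $\omega_j/n'$, where
\[
\mu_j=\frac{jJ}\zeta,\qquad \omega_j=\frac{2A}Je^{-jJ}.
\]
The total weight is at most $2Ae^{-J}\to0$.

Let $x=z(t)$. The event $\mu_j+V_l\le-x$ implies $V_l\le-x$. By \eqref{eq:edf}, such statistics contribute $o_P(1)$ to $F_{1,n}(t)/t$, uniformly in $t$. Let $\Gamma$ be the e.d.f. of the uniform variables $\bar\Phi(V_l)$, and put $s_j=\bar\Phi(x-\mu_j)$. Then, uniformly in $t\in(0,1]$,
\begin{equation}\label{eq:sum}
\frac{F_{1,n}(t)}t=\sum_{j=1}^J\frac{\omega_js_j}t\cdot\frac{\Gamma(s_j)}{s_j}+o_P(1).
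\end{equation}
With probability tending to one, $\Gamma$ vanishes below the interval $I=[1/(Kn'),K/n']$. By \eqref{eq:edf}, the ratio $\Gamma(s)/s$ is uniformly $1+o_P(1)$ above $I$ and uniformly $O_P(1)$ on $I$. For large $n$ there are three cases.
\begin{itemize}
\item If $x>\zeta+1$, then $s_j\le q(\zeta+1/2)\le e^{-\zeta/2}/n$. So all $s_j$ lie below $I$.
\item If $x<\zeta-1$, then $s_j\ge1/(2n)$. So all $s_j$ lie above $I$.
\item If $|x-\zeta|\le1$, then \eqref{eq:tail2} gives $2s_j=t\exp(jJ+O(J^2/\zeta))$. Hence $s_{j+1}/s_j>K^2$, and at most one $s_j$ lies in $I$.
\end{itemize}
In the last two cases \eqref{eq:tail1} gives $\omega_js_j/t\le(A/J)e^{2J^2/\zeta}$. Since $J^2/\zeta\to0$, we obtain from \eqref{eq:sum}
\[
\sup_{t>0}F_{1,n}(t)/t\le A+o_P(1)+O_P(1/J).
\]
For $t=u/n$ we are eventually in the third case, and all $s_j\ge t/2$ lie above $I$. Every summand in \eqref{eq:sum} then equals $(A/J)(1+o_P(1))$, uniformly in $j$. Both assertions follow. \qed

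\subsection{Proof of Theorem~\ref{thm:normal}}

The absolute constants $\kappa\in(0,1)$ and $H>1$ will be chosen in Step 2. Fix $a\in(0,1)$ so small that
\[
A:=1/\alpha-(1-a)-aH>0 .
\]
Take $n$ pairs with $\varepsilon=\kappa/z(1/n)$, and give each of their statistics the weight $a/(2n)$. Let $Q_n$ be the ordinary e.d.f. of these $2n$ $p$-values. Independently, take the false nulls of Lemma~\ref{lem:plateau}. We apply Lemma~\ref{lem:bulk} to $F'=aQ_n+F_{1,n}$ and write $\pi_n,\beta_n,T_n$ for the quantities in it. Then $\pi_n\to1-a$ and $\beta_n\to A+aH$. Moreover, $P(T_n=\beta_n)=0$, since $F'$ has finitely many possible values and the $p$-values have no atoms. Put $g_n(w)=P(T_n>\beta_n\mid W=w)$.

\medskip
\noindent\emph{Step 1: the probability of an early stop.} Let
\[
\psi(w)=e^{-\kappa^2/2}\max\bigl\{e^{-\kappa|w|},\tfrac12e^{\kappa|w|}\bigr\}.
\]
We claim that for every $w$
\begin{equation}\label{eq:g}
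\limsup_{n\to\infty}\Bigl|g_n(w)-\frac{\psi(w)}H\Bigr|\le\frac{120\,e^{2\kappa|w|}}{H^2}.
\end{equation}
Condition on $W=w$. For $h>0$ let $B_h$ be the event that some pair has $\underline p\le1/(2nh)$ or $\overline p\le1/(nh)$. For a given pair and large $n$, both conditions are lower bounds on $|X|$. So their union has the larger of their two probabilities, which is $(\psi(w)+o(1))/(nh)$ by \eqref{eq:pair}. Therefore
\[
P(B_h\mid W=w)\to1-e^{-\psi(w)/h}.
\]

Let $h>H$. On $B_h$ we have $Q_n(t)/t\ge h$ at $t=1/(2nh)$ or at $t=1/(nh)$. By Lemma~\ref{lem:plateau} this implies $T_n>\beta_n$, up to an event of vanishing probability. Letting $h\downarrow H$ we get
\[
\liminf_n g_n(w)\ge1-e^{-\psi(w)/H}\ge\frac{\psi(w)}H-\frac{e^{2\kappa|w|}}{2H^2}.
\]

Let $h<H$. Up to an event of vanishing probability, $T_n>\beta_n$ implies $Q_n(t)\ge ht$ for some $t>0$. Let $d\ge1$ be the number of pairs with $\underline p\le t$. If $d=1$, then $B_h$ occurs. If $d\ge2$, then $t\le d/(nh)$, so at least $d$ pairs have $\underline p\le d/(nh)$. By \eqref{eq:pairbound}, for large $n$ and all $d\ge2$ this event has probability at most
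\[
\binom nd\Bigl(\frac{2e^{\kappa|w|}d}{nh}\Bigr)^d\le y^d,\qquad y=\frac{2e^{1+\kappa|w|}}h .
\]
The union over $d\ge2$ has probability at most $4y^2$: sum the series if $y\le1/2$, and otherwise the bound is trivial. Letting $h\uparrow H$ gives
\[
\limsup_n g_n(w)\le\frac{\psi(w)}H+\frac{16e^2e^{2\kappa|w|}}{H^2}.
\]
As $16e^2<120$, this proves \eqref{eq:g}.

\medskip
\noindent\emph{Step 2: choice of the constants.} As $\kappa\downarrow0$ we have $(e^{\kappa^2/2}\psi(w)-1)/\kappa\to-|w|$, with the dominating function $|w|e^{|w|}$. Since $\E(1-W^2)=0$,
\[
\kappa^{-1}\E\bigl(\psi(W)(1-W^2)\bigr)\to\E|W|^3-\E|W|=\E|W|>0 .
\]
Fix $\kappa$ such that $\E(\psi(W)(1-W^2))>0$. Then fix $H$ so large that
\[
2c_1:=\frac{\E\bigl(\psi(W)(1-W^2)\bigr)}{2H}-\frac{60\,\E\bigl(e^{2\kappa|W|}|1-W^2|\bigr)}{H^2}>0 .
\]
Write $\Lambda=\Lambda_b(W)$. By \eqref{eq:g} and Fatou's lemma,
\[
\liminf_n\E\bigl(g_n(W)(1-\Lambda)\bigr)\ge\frac{\E\bigl(\psi(W)(1-\Lambda)\bigr)}H-\frac{120\,\E\bigl(e^{2\kappa|W|}|1-\Lambda|\bigr)}{H^2}.
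\]
As $b\downarrow0$ we have $(1-\Lambda)/b^2\to(1-W^2)/2$ in $L^2$. So there is $b_0\in(0,1]$ such that the right-hand side is at least $c_1b^2$ for all $b\le b_0$. None of $\kappa,H,c_1,b_0$ depends on $\alpha$ or $a$.

\medskip
\noindent\emph{Step 3: the FDR.} Almost surely, the integrand in Lemma~\ref{lem:bulk} is at least
\[
\Lambda+\one\{T_n>\beta_n\}(1-\Lambda)-(\Lambda-1/\alpha)_+ .
\]
We have $\E\Lambda=1$ and $\operatorname{Var}\Lambda=\cosh(b^2)-1\le b^4$. The inequality $(x-y)_+\le x^2/y$ with $x=\Lambda-1$ and $y=1/\alpha-1$ gives $\E(\Lambda-1/\alpha)_+\le b^4/(1-\alpha)$. Hence
\[
\liminf_{n\to\infty}\liminf_{M\to\infty}\FDR\ge\alpha(1-a)\Bigl(1+c_1b^2-\frac{b^4}{1-\alpha}\Bigr).
\]
Take $b^2=c_2(1-\alpha)$ with $c_2=\min\{b_0^2,c_1/2\}$. The last bracket is then at least $1+c_1c_2(1-\alpha)/2$. Since $a$ can be arbitrarily small, Lemma~\ref{lem:weights} gives the theorem with $c=c_1c_2/4$. \qed

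\subsection{Proof of Lemma~\ref{lem:stair}}

\underline{(a):} We have $F'(t_s)+\omega_0\ge G_s+2v_s+\omega_0>\beta t_s$.

\smallskip
\noindent\underline{(b):} Put $u_{N+1}=t_{N+1}$. For $t\ge2t_s$ let $r\le s$ be the smallest index with $u_r\le t$. The false nulls contribute $G_r\le\beta t_r$ to $F'(t)$. If $t\ge2t_r$, then
\[
F'(t)+\omega_0\le\beta t_r+a+\omega_0<2\beta t_r\le\beta t .
\]
If $t<2t_r$, then $r<s$. The groups $k<r$ contribute nothing, since $t<2t_{k+1}$. Group $r$ contributes at most $v_r$, and the later groups at most $v_r/4$. Thus $F'(t)+\omega_0\le\beta t_r-v_r/4<\beta u_r\le\beta t$. \qed

\subsection{Proof of Theorem~\ref{thm:size}}

In both parts we use the construction of Section~\ref{sec:size} with $t_r=q(\zeta+r)$ for a large $\zeta$. By \eqref{eq:tail1}, $t_{r+1}\le e^{-\zeta}t_r$. The weights do not depend on the constants $u_r$. We choose these constants outside the countably many values excluded by Lemma~\ref{lem:weights}, so it suffices to treat weighted models. Note that group $r$ is quiet unless
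\begin{equation}\label{eq:loud}
\text{one pair has }\overline p\le2t_r,\quad\text{or two pairs have }\underline p\le2t_r,\quad\text{or one pair has }\underline p\le2t_{r+1}.
\end{equation}

\smallskip
\noindent\underline{(a):} Let $w_0>0$ solve $\Lambda_b(w_0)=1$. Fix $\kappa>0$ and $N$, and put
\[
\omega_0=0,\qquad\varepsilon=\frac\kappa\zeta,\qquad h=\frac{e^{\kappa w_0+\kappa^2/2}}N,\qquad n_r=\Bigl\lceil\frac h{t_r}\Bigr\rceil .
\]
Choose the $v_r$ so that \eqref{eq:v} holds with $\beta_0=1/\alpha-1$ in place of $\beta$. Then set
\[
\beta=\frac{\beta_0+a-\frac32v_1}{1-t_1}\ge\beta_0 .
\]
With $\pi=1-a-G_1$ this means $\beta=1/\alpha-\pi$, as required in Lemma~\ref{lem:bulk}. Moreover, $\pi\to1$ as $\zeta\to\infty$.

By Lemma~\ref{lem:stair}, $T>\beta$ if some group fires. If all groups are quiet, then $F'$ vanishes below $2t_{N+1}$, and the lemma gives $T<\beta$. Put $\lambda(w)=e^{\kappa(w_0-|w|)}$. From \eqref{eq:pair} and \eqref{eq:loud} we get
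\begin{align*}
\liminf_{\zeta\to\infty}P(T>\beta\mid W=w)&\ge1-e^{-\lambda(w)},\\
\liminf_{\zeta\to\infty}P(T<\beta\mid W=w)&\ge1-2\lambda(w)-N\bigl(2he^{\kappa|w|}\bigr)^2 .
\end{align*}
Let $N\to\infty$, so that $Nh^2\to0$, and then let $\kappa\to\infty$. The first bound tends to $1$ for $|w|<w_0$, and the second for $|w|>w_0$. Since $\Lambda_b(w)>1$ exactly when $|w|>w_0$, Lemma~\ref{lem:bulk} and Fatou's lemma give the claim.

\smallskip
\noindent\underline{(b):} Let $\alpha$ be small. Below, $c$ and $C$ are positive absolute constants which may change from line to line and do not depend on the constant $c_0\in(0,1)$ chosen later. Put
\begin{gather*}
\zeta=\sqrt{2\log(1/\alpha)},\qquad N=\lfloor\zeta/5\rfloor-1,\qquad \kappa=\frac{\log\zeta}{10},\qquad h=\frac{c_0\kappa}\zeta,\\
\varepsilon=\frac1\zeta,\qquad y_r=1+\frac r\zeta\in[1,1.2],\qquad n_r=\Bigl\lceil\frac{he^{\kappa y_r^2}}{t_r}\Bigr\rceil .
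\end{gather*}
Take $\beta=1/\alpha$ and $\omega_0=1/(2n_0)$ with $n_0=\lceil\alpha^{-1/2}\rceil$. Since $t_{N+1}\ge q(1.2\zeta)\ge c\alpha^{1.44}/\zeta$, the condition $\omega_0\le\beta t_{N+1}/4$ holds. Add $n_0$ true nulls of weight $\omega_0$ each, with statistics
\[
Y_j=\rho W+\sqrt{1-\rho^2}\,\xi_j,\qquad\rho=\kappa/\zeta,
\]
where the $\xi_j$ are new i.i.d. standard normal variables. As $t_1\le\alpha e^{-\zeta}$, the groups and the false nulls have total weight $a+G_1<1/2$. Give the remaining weight to one more true null with an independent standard normal statistic $Y_0$. By \eqref{eq:fdp} and the symmetry of $Y_1,\dots,Y_{n_0}$,
\begin{equation}\label{eq:one}
\FDR\ge\frac\alpha2\,\E\Bigl(\frac{\one\{q(|Y_1|)\le\tau\}}\tau\Bigr).
\end{equation}

For $s=1,\dots,N$ consider the disjoint events
\[
A_s=\{\zeta+s\le Y_1<\zeta+s+1,\ |W-\kappa y_s|\le2\}.
\]
Given $Y_1$ in this interval, $W$ is normal with variance at most $1$ and with a mean within $\kappa/\zeta\le1$ of $\kappa y_s$. Hence $P(A_s)\ge t_s/8$.

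Now condition on a value of $(W,Y_1)$ in $A_s$. The groups and the other $Y_j$ are then independent. For $t\in\{t_r,2t_r,2t_{r+1}\}$ we have $z(t)=\zeta+r+O(1)$, and hence $\varepsilon z(t)|W|=\kappa y_ry_s+O(1)$. So \eqref{eq:pair} gives, uniformly in $r$ and $s$,
\[
P(\underline p\le t\mid W)\le Cte^{\kappa y_ry_s},\qquad cte^{-\kappa y_ry_s}\le P(\overline p\le t\mid W)\le Cte^{-\kappa y_ry_s}.
\]
We bound the probabilities of three conditionally independent events.
\begin{itemize}
\item[(i)] \emph{Group $s$ fires.} This has probability at least $1-e^{-ch}\ge ch/2$.
\item[(ii)] \emph{All groups $r<s$ are quiet.} We have $y_r(y_s-y_r)\ge(s-r)/\zeta$ and $y_r^2+y_ry_s\le3$. By \eqref{eq:loud}, the complement has probability at most
\[
C\sum_{r<s}\Bigl(he^{-\kappa(s-r)/\zeta}+h^2e^{6\kappa}+he^{3\kappa-\zeta}\Bigr)\le Cc_0+O\bigl(\kappa^2\zeta^{-2/5}\bigr).
\]
Fix $c_0$ such that this is at most $1/2$ for small $\alpha$.
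\item[(iii)] \emph{All $Y_j$ with $j\ne1$ have $p$-values larger than $\alpha$.} By \eqref{eq:pairbound} with $\varepsilon=\rho$ and by $z(\alpha)\le\zeta$, the complement has probability at most $\alpha+n_0\alpha e^{C\kappa^2}$. This tends to $0$, because $\kappa^2=o(\log(1/\alpha))$.
\end{itemize}
Thus all three events occur with conditional probability at least $ch$.

When they occur, $q(|Y_1|)\le t_s$ and $F(t)=F'(t)+\omega_0$ for $t_s\le t\le\alpha$. Lemma~\ref{lem:stair} then gives $t_s\le\tau<2t_s$. By \eqref{eq:one},
\[
\FDR\ge\frac\alpha2\sum_{s=1}^N\frac{t_s}8\cdot\frac{ch}{2t_s}=\frac{c\,\alpha Nh}{32}.
\]
For small $\alpha$ we have $Nh\ge c_0\kappa/6$ and $\kappa\ge\frac1{20}\log\log(1/\alpha)$. This completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:upper}}

Put $\alpha_1=\alpha/m$ and $\log_+=\max(\log,0)$, and define for $t\ge0$
\[
V(t)=\sum_{i\in I_0}\one\{p_i\le t\},\qquad S(t)=\sum_{i\in I_1}\one\{p_i\le t\},\qquad \widetilde V(t)=\sum_{i\in I_0}\log_+\frac{et}{p_i}\ \ge V(t).
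\]
Let $\Psi\ge0$ be a nondecreasing function with $\Psi(t)<t$ for large $t$. Then the set $\{t\ge0:\Psi(t)\ge t\}$ has a largest element $\theta(\Psi)$. It is a fixed point of $\Psi$, and it is nondecreasing in $\Psi$. By \eqref{eq:tau},
\[
\tau=\theta\bigl(\alpha_1(V+S)\bigr)\le\theta\bigl(\alpha_1(\widetilde V+S)\bigr)=:\sigma .
\]

\medskip
\noindent\emph{Step 1: smoothing increases the FDR.} For $i\in I_1$ let $\tau_i$ and $\sigma_i$ be the values of $\tau$ and $\sigma$ after $p_i$ has been replaced by $0$. Then $\alpha_1\le\tau_i\le\sigma_i$, and both are independent of $p_i$ by (G2) and (A2). Clearly $\tau\le\tau_i$. If $p_i\le\tau_i$, then $\tau_i$ is a fixed point of $\alpha_1(V+S)$, and so $\tau=\tau_i$. Therefore
\[
\frac{\one\{p_i\le\tau\}}\tau=\frac{\one\{p_i\le\tau_i\}}{\tau_i},
\]
and the same identity holds for $\sigma$ and $\sigma_i$. Let $D_i$ be the distribution function of $p_i$. By (A3), $D_i(t)/t$ is nonincreasing on all of $(0,\infty)$. Hence
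\[
\E\Bigl(\frac{S(\tau)}\tau\Bigr)=\sum_{i\in I_1}\E\Bigl(\frac{D_i(\tau_i)}{\tau_i}\Bigr)\ge\sum_{i\in I_1}\E\Bigl(\frac{D_i(\sigma_i)}{\sigma_i}\Bigr)=\E\Bigl(\frac{S(\sigma)}\sigma\Bigr).
\]
The two fixed point equations now give
\begin{equation}\label{eq:smooth}
\FDR=P(\tau>0)-\alpha_1\E\Bigl(\frac{S(\tau)}\tau\Bigr)\le P(\sigma>0)-\alpha_1\E\Bigl(\frac{S(\sigma)}\sigma\Bigr)=\alpha_1\E\Bigl(\frac{\widetilde V(\sigma)}\sigma\Bigr).
\end{equation}

\medskip
\noindent\emph{Step 2: the smoothed FDR.} By (G2) we may condition on the false null $p$-values. The function $x\mapsto-\log q(|x|)$ is even and convex, because the normal hazard rate is positive and increasing. So $\widetilde V(s)$ is an even convex function of $Z=(Z_i)_{i\in I_0}$. Consequently, for every $t>0$ the set
\[
\{\sigma<t\}=\bigcap_{s\ge t}\bigl\{\alpha_1(\widetilde V(s)+S(s))<s\bigr\}
\]
is convex and symmetric in $Z$.

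Fix $i\in I_0$. Given $Z_i=x$, the vector $Z$ is a fixed centered normal vector shifted by $x$ times the $i$th column of the correlation matrix. Anderson's theorem \cite{And} states that the probability of a symmetric convex set is nonincreasing in $|x|$ under such a shift. Thus $P(\sigma<t\mid p_i=v)$ is nondecreasing in $v$. This implies
\begin{equation}\label{eq:dc}
\E\Bigl(\frac{\one\{p_i\le u\sigma\}}\sigma\Bigr)\le u\qquad\text{for all }u>0,
\end{equation}
as in Blanchard and Roquain \cite{BR}. We recall the argument. By the conditional quantile transform, $(p_i,\sigma)$ has the law of $(p_i,f(p_i,U))$, where $U$ is an independent uniform variable and $f$ is nonincreasing in its first argument. Given $U$, the set $\{v\in(0,1):v\le uf(v,U)\}$ is empty or an interval from $0$ to some $v^*$. On this interval $f(v,U)\ge v^*/u$. So the conditional expectation is at most $v^*\cdot u/v^*=u$.

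Finally, $\log_+(e\sigma/p_i)=\int_0^e\one\{p_i\le u\sigma\}\,u^{-1}\,du$. By \eqref{eq:dc} and Fubini's theorem, $\E(\widetilde V(\sigma)/\sigma)\le em_0$. Inserting this into \eqref{eq:smooth} proves the theorem. \qed

\end{document}
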